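\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\begin{document}

\title{The critical dimension of polar sets and quasi-continuous Borel functions under the $G$-expectation framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
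We consider an $n$-dimensional $G$-It\^o process $X$ with ellipticity ratio $K$ at a fixed time $T$. We first study the critical Hausdorff dimension $D_n(K)$ below which all sets are polar. We prove that $n(1-k^2)\le D_n(K)\le n(1-c_0k^2)$, where $k=(K-1)/(K+1)$, and that $D_n(K)$ is asymptotic to an explicit multiple of $K^{-1/2}\log K$ as $K\to\infty$. The same number is the exact threshold on $\dim\partial A$ for the quasi-continuity of $I_A(X_T)$. Then we characterize the bounded Borel functions that give quasi-continuous random variables, both for a given $G$-Brownian motion and for all uniformly elliptic $G$-It\^o processes together.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 60G44, 28A78

\section{Introduction}

Peng's $G$-expectation \cite{Pe} describes a Brownian motion $B$ whose volatility is uncertain. Denis, Hu and Peng \cite{DHP} represented it as a supremum of linear expectations. They also showed that a bounded random variable belongs to its natural domain $L^1_G(\Omega)$ exactly when it has a quasi-continuous version. Since the representing measures may be mutually singular, this is hard to check even for an indicator function.

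Hu, Wang and Zheng \cite{HWZ} studied the problem for a non-degenerate $G$-It\^o process $X$ at a fixed time. They proved that points and certain smooth hypersurfaces are polar, extending a one-dimensional result of Martini \cite{Ma}. They deduced that $I_A(X_T)\in L^1_G(\Omega)$ when $\partial A$ is covered by countably many boundaries of boxes, with spheres also allowed for $X=B$ \cite[Theorems 3.18 and 3.20]{HWZ}. Later work treats exit times \cite{Liu} and degenerate one-dimensional $G$-Brownian motion \cite{LL}.

Related results come from parabolic equations. Let $D_n(K)$ be the infimum of the Hausdorff dimensions of the sets that an It\^o process in $\R^n$ with ellipticity ratio $K$ can charge at a fixed time. Fabes and Kenig \cite{FK}, and independently Safonov (see \cite{Kr}), found singular laws. An example of Kaufman and Wu \cite{KW} shows that $D_1(K)\to0$ as $K\to\infty$. Lower bounds follow from estimates on small balls. The estimate in \cite[Corollary 3.8]{HWZ} gives $D_n(K)\ge1/K$. The optimal small-ball exponent $\alpha_n(K)$, identified in \cite{AT,AZ,Kr}, gives $D_n(K)\ge\alpha_n(K)$.

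Our first result is that, with $k=(K-1)/(K+1)$ and an absolute constant $c_0>0$,
\begin{equation}\label{main1}
n(1-k^2)\le D_n(K)\le n(1-c_0k^2)\qquad\text{for all }n\ge1,\ K>1,
\end{equation}
and that, as $K\to\infty$,
\begin{equation}\label{main2}
D_n(K)\sim\frac{\log K}{\kappa_n\sqrt{2\pi K}},\qquad
\kappa_n:=\max_{r>0}\ r^{1-n}e^{-r^2/2}\int_0^rw^{n-1}e^{w^2/2}dw .
\end{equation}
Thus both $D_n(K)$ and $n-D_n(K)$ are determined on the whole range, up to factors independent of $K$. Small-ball estimates cannot give these results: they lose a factor of order $\log K$ for large $K$ (Remark \ref{smallball}). We do not obtain a closed formula for $D_n(K)$ at a fixed $K>1$.

Our second result replaces the sufficient conditions of \cite{HWZ} by necessary and sufficient ones. Let $\varphi$ be a bounded Borel function. For a given $G$, we show that $\varphi(B_T)\in L^1_G(\Omega)$ if and only if $\hE[|\varphi(x+B_s)-\varphi(x)|]\to0$ as $s\downarrow0$ for all $x$ outside a polar set. This parallels the relation between quasi-continuity and fine continuity in potential theory \cite{Fu}. For the whole class of uniformly elliptic processes the criterion becomes geometric. If $G$ is not linear, then $\varphi(X_T)\in L^1_G(\Omega)$ for every such $X$ if and only if the following holds: outside one set that is null for all doubling measures, every point is a Lebesgue point of $\varphi$ for every doubling measure.

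The lower bound in \eqref{main1} comes from a closed differential inequality for the $L^q$ norm of the smoothed law. It has the same form as the bound of Prause and Smirnov \cite{PS} for quasisymmetric maps, which is proved by complex analysis. Both bounds in \eqref{main2} come from one explicit solution of a Bellman equation. We also use the doubling property of parabolic measures, due to Safonov and Yuan \cite{SY}, and the martingale embedding given by F\"ollmer's process \cite{Fo,EMZ}. The idea of realizing a doubling measure by an operator goes back to Caffarelli, Fabes and Kenig \cite{CFK}, for planar equations in divergence form.

Section 2 fixes the notation. Section 3 proves \eqref{main1} and \eqref{main2}. Section 4 contains the two characterizations and their applications.

\section{Preliminaries}

We refer to \cite{DHP,DNS,Pe} for the following facts. Fix $T>0$, and let $B$ be the canonical process on $\Omega=C_0([0,T];\R^d)$. Let
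\[
G(A)=\tfrac12\sup_{\gamma\in\Gamma}\tr[A\gamma],
\]
where $\Gamma$ is a compact convex set of symmetric matrices with $\underline\sigma^2I\le\gamma\le\bar\sigma^2I$ and $\underline\sigma>0$. The function $G$ is linear exactly when $\Gamma$ is a single point. Let $\cP$ be the set of laws under which $B$ is a martingale with $d\langle B\rangle_t=\gamma_tdt$ and $\gamma_t\in\Gamma$. This set is convex and weakly compact. We put
\[
\hE[\xi]=\sup_{P\in\cP}E_P[\xi],\qquad c(A)=\sup_{P\in\cP}P(A).
\]
A set of capacity $c$ zero is called polar.

The space $L^1_G(\Omega)$ is the completion of $C_b(\Omega)$ under $\hE[|\cdot|]$. It is stable under Lipschitz or bounded continuous functions of finitely many elements. For $\xi\in L^1_G(\Omega)$, the map $P\mapsto E_P[\xi]$ is continuous on $\cP$. The space of integrands $M^2_G(0,T)$ is the completion of the bounded adapted processes that are continuous on $[0,T]\times\Omega$, under the norm $\hE[\int_0^T|\cdot|^2dt]^{1/2}$ \cite[Proposition 4.3]{HWZ}.

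We use Dini's theorem in the following form: if upper semicontinuous functions on a compact space decrease to $F$, then their maxima decrease to $\max F$.

\begin{lemma}\label{minimax}
Let $\xi\in L^1_G(\Omega;\R^n)$ and let $\varphi$ be bounded and Borel. Then $\varphi(\xi)\in L^1_G(\Omega)$ if and only if $\inf_{f\in C_b(\R^n)}\hE[|\varphi-f|(\xi)]=0$.
\end{lemma}

\begin{proof}
Sufficiency is clear. If $\varphi(\xi)\in L^1_G(\Omega)$, then $E_P[|\varphi-f|(\xi)]$ is affine and continuous in $P$, and convex in $f$. By the minimax theorem the infimum equals $\sup_P\inf_fE_P[|\varphi-f|(\xi)]$, which is zero.
\end{proof}

Let $n\le d$. We call an $\R^n$-valued $G$-It\^o process
\begin{equation}\label{ito}
X_t=x+\int_0^tb_sds+\sum_{i,j}\int_0^th^{ij}_sd\langle B^i,B^j\rangle_s+\int_0^t\sigma_sdB_s
\end{equation}
\emph{admissible} if its coefficients are bounded, belong to $M^2_G(0,T)$, and satisfy $\lambda I\le\sigma\sigma^\top\le\Lambda I$ for some $0<\lambda\le\Lambda$. These are the assumptions (H1)--(H3) of \cite{HWZ} for $n\le d$.

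On any filtered probability space, an \emph{elliptic process of ratio $K$} is a continuous semimartingale with deterministic initial value, bounded drift $\bar b_t$, and
\begin{equation}\label{ell}
d\langle X\rangle_t=a_tdt,\qquad \lambda_0I\le a_t\le K\lambda_0I
\end{equation}
for some constant $\lambda_0>0$. Under each $P\in\cP$, an admissible process is elliptic of ratio $K=\Lambda\bar\sigma^2/(\lambda\underline\sigma^2)$, with bounds independent of $P$.

\begin{definition}
The critical dimension $D_n(K)$ is the infimum of the Hausdorff dimensions $\dim A$ of the Borel sets $A\subset\R^n$ such that $P(X_T\in A)>0$ for some elliptic process $X$ of ratio $K$.
\end{definition}

By Girsanov's theorem, translation and scaling, it suffices in this definition to consider martingales starting from $0$, with any convenient values of $T$ and $\lambda_0$. Hence $D_n(K)$ is also the infimum of $\dim A$ over the sets with $c(\{B_T\in A\})>0$ when $d=n$ and $\Gamma=\{\gamma:I\le\gamma\le KI\}$. We denote the corresponding function $G$ by $G_K$.

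We write $U(x,r)$ for an open ball, and $tU$ for the ball concentric with $U$ and $t$ times as large. The centred Gaussian density with covariance $sI$ is $p_s$, and $p=p_1$. Matrices carry the Hilbert--Schmidt norm. Constants $C$ may change from line to line.

A nonzero locally finite measure $\mu$ on $\R^n$ is \emph{$M$-doubling} if $\mu(2U)\le M\mu(U)$ for every ball $U$. We always take $M\ge2^n$. Such a measure satisfies the standard estimates (see \cite{He})
\begin{equation}\label{growth}
\mu(tU)\le Mt^{\log_2M}\mu(U)\quad(t\ge1),\qquad \mu(tU)\le Ct^{1/C}\mu(U)\quad(t\le1),
\end{equation}
with $C=C(M)$. A set is \emph{thin} if it has outer measure zero for every doubling measure.

Let $\cD_M$ be the set of $M$-doubling measures with $\int p\,d\mu=1$. The doubling inequality passes to vague limits, and \eqref{growth} gives uniform polynomial growth. Hence $\cD_M$ is convex, compact and metrizable in the vague topology, and integrals of continuous functions with Gaussian decay are continuous on it.

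\section{The critical dimension of polar sets}

\subsection{Estimates for an arbitrary ellipticity ratio}

In this subsection $K>1$ and $k=(K-1)/(K+1)$. We begin with an estimate for the smoothed law.

\begin{lemma}\label{Lq}
Let $X$ be a martingale as in \eqref{ell} with $X_0=0$ and $(1-k)I\le a_t\le(1+k)I$. Let $\mu$ be the law of $X_1$. For each $0<\delta<n(1-k^2)$ there are $\eta\in(0,1)$ and $C$, depending only on $n,k,\delta$, such that
\[
\int(p_s*\mu)^{1+\eta}dx\le Cs^{-\eta(n-\delta)/2}\qquad\text{for all }s>0.
\]
\end{lemma}

\begin{proof}
Put $q=1+\eta$, $\gamma=\eta(n-\delta)/2$ and $\theta=nk^2q\eta/2$. Since $n-\delta>nk^2$, we can fix $\eta$ so small that
\[
c_1:=\gamma-\sqrt{\theta\gamma(\gamma+1)}>0 .
\]
For $t\in[0,1]$ and $s>0$ set
\[
\rho(t,s,x)=E[p_s(x-X_t)],\quad F(t,s)=\int\rho^qdx,\quad v=\nabla\log\rho,\quad H=D^2\log\rho .
\]
Since $X_t$ is sub-Gaussian, $\rho$ has Gaussian upper and lower bounds in $x$. The lower bound gives $|D^j\rho|\le E|D^jp_s(x-X_t)|\le C(1+|x|)^j\rho$. These bounds are uniform in $t$ and locally uniform in $s$. They justify the differentiations and integrations by parts below, and they show that $F$, $F_s$ and $F_{ss}$ are continuous.

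The heat equation in $s$ gives
\[
F_s=-\frac{q\eta}2\int\rho^q|v|^2,\qquad
\partial_s\log\rho=\tfrac12(\operatorname{div}v+|v|^2),\qquad
\partial_sv=\tfrac12\Delta v+Hv .
\]
We differentiate once more, as in the Bakry--\'Emery calculus, and use
\begin{align*}
\int\rho^q\langle v,\Delta v\rangle&=-\int\rho^q\big(|H|^2+q\langle Hv,v\rangle\big),\\
\int\rho^q|v|^2\operatorname{div}v&=-\int\rho^q\big(q|v|^4+2\langle Hv,v\rangle\big).
\end{align*}
The result is
\begin{equation}\label{Fss}
F_{ss}=\frac{q\eta}2\int\rho^q\Big(|H+\eta vv^\top|^2+\frac{\eta(1-\eta)}2|v|^4\Big).
\end{equation}

Note that $D^2(\rho^\eta)=\eta\rho^\eta(H+\eta vv^\top)$ and $|a_t-I|\le k\sqrt n$. By It\^o's formula, $F$ is absolutely continuous in $t$, and for almost every $t$,
\[
F_t-F_s=\frac q2\int E\big[\tr[(a_t-I)D^2(\rho^\eta)]\,p_s(x-X_t)\big]dx
\le\frac{q\eta k\sqrt n}2\int\rho^q|H+\eta vv^\top| .
\]
The Cauchy--Schwarz inequality and \eqref{Fss} now yield
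\begin{equation}\label{closed}
F_t\le F_s+\sqrt{\theta FF_{ss}} .
\end{equation}
The right side is continuous, so \eqref{closed} holds at every $t>0$ for the upper left derivative.

Let $N=\eta\delta/2$, so that $N+\gamma=n\eta/2$. Since $\rho\le(2\pi s)^{-n/2}$, we have $F(t,s)\le s^{-N-\gamma}$. For $\eps>0$ consider
\[
\Psi(t,s)=t^Ns^\gamma F(t,s+\eps)\qquad\text{on }[0,1]\times[0,\infty).
\]
It vanishes for $t=0$ and for $s=0$, and it tends to zero as $s\to\infty$. So it attains its maximum at a point with $t,s>0$. There, with $F$ evaluated at $(t,s+\eps)$,
\[
F_s=-\frac\gamma sF,\qquad F_{ss}\le\frac{\gamma(\gamma+1)}{s^2}F,\qquad F_t\ge-\frac NtF .
\]
Inserting these in \eqref{closed} gives $t\le Ns/c_1$. Therefore $\max\Psi\le(N/c_1)^N$. Taking $t=1$ and letting $\eps\downarrow0$ completes the proof.
\end{proof}

For the upper bound we need martingales with a prescribed law. Let $\mu$ be doubling, and let $\mu_{s,y}$ be the probability measure proportional to $p_s(z-y)\mu(dz)$. Denote its mean by $m_\mu(s,y)$ and its covariance matrix by $s\Sigma_\mu(s,y)$. Part (ii) below is F\"ollmer's construction \cite{Fo,EMZ}.

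\begin{lemma}\label{follmer}
Let $\mu\in\cD_M$.
\begin{description}
\item[(i)] We have $C^{-1}I\le\Sigma_\mu(s,y)\le CI$ for all $s>0$ and $y\in\R^n$, with $C=C(n,M)$.
\item[(ii)] For each continuous path $W$, the equation
\begin{equation}\label{Y}
Y_t=W_t+\int_0^t\frac{m_\mu(1-u,Y_u)-Y_u}{1-u}\,du,\qquad0\le t<1,
\end{equation}
has a unique solution, and $Y_t$ is continuous in $(t,\mu,W)$. If $W$ is a standard Brownian motion, then $m_\mu(1,0)+\int_0^1\Sigma_\mu(1-t,Y_t)dW_t$ has law $p\mu$.
\end{description}
\end{lemma}

\begin{proof}
(i) By translation, dilation and normalization, assume that $y=0$, $s=1$ and $\mu(U(0,1))=1$. By \eqref{growth}, $\int p\,d\mu$ is bounded above and below, and $\int|z|^2p\,d\mu\le C$. This gives the upper bound. For a unit vector $e$ and any $m\in\R^n$, we have $|\langle e,z-m\rangle|\ge1$ throughout one of the two balls $U(\pm2e,1)$. Each has mass at least $M^{-2}$, which gives the lower bound.

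(ii) The function $m_\mu(s,y)$ is continuous in $(\mu,s,y)$, and $D_ym_\mu=\Sigma_\mu$ is bounded. So the first assertion follows from Picard iteration and Gronwall's lemma.

Put $h(s,\cdot)=p_s*\mu$. The drift in \eqref{Y} equals $\nabla\log h(1-u,Y_u)$, and $h(1-t,W_t)$ is a positive martingale with mean one. By Girsanov's theorem and uniqueness, $Y_t$ has density $p_t(y)h(1-t,y)$. Both $h$ and $hm_\mu$ solve the heat equation, so It\^o's formula gives
\[
dm_\mu(1-t,Y_t)=\Sigma_\mu(1-t,Y_t)dW_t .
\]
For fixed $t$, let $Z$ have conditional law $\mu_{1-t,Y_t}$ given $Y_t$. Then $Z$ has law $(p_t*p_{1-t})\mu=p\mu$, and $E|Z-m_\mu(1-t,Y_t)|^2\le C(1-t)$ by (i). Let $t\uparrow1$.
\end{proof}

\begin{theorem}\label{allK}
There is an absolute constant $c_0>0$ such that, for all $n\ge1$ and $K>1$,
\[
\frac{4nK}{(K+1)^2}=n(1-k^2)\le D_n(K)\le n(1-c_0k^2).
\]
\end{theorem}

\begin{proof}
Take $\mu,\delta,\eta$ as in Lemma \ref{Lq}. Let $E$ be a union of $m$ balls of radius at most $r$, and let $E'$ be its $r$-neighbourhood. H\"older's inequality gives
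\[
\mu(E)\le C\int_{E'}p_{r^2}*\mu\,dx\le C(mr^\delta)^{\eta/(1+\eta)}.
\]
Suppose that $\dim A<\delta'<\delta$. For each $J$, cover $A$ by balls of radii $r_i\le2^{-J}$ with $\sum r_i^{\delta'}\le1$. At most $2^{(j+1)\delta'}$ of the radii lie in $(2^{-j-1},2^{-j}]$. Hence $\mu(A)\le C\sum_{j\ge J}2^{-j(\delta-\delta')\eta/(1+\eta)}$, which tends to zero. This proves the lower bound.

For the upper bound we use a classical measure of Kahane's type \cite{Ka}. Let $0<u\le1/4$. Let $\nu$ be the measure on $\R$ that gives mass one to each interval $[i,i+1)$ and divides the mass of every triadic subinterval among its three children in the proportions
\[
\frac{1-u}3,\qquad\frac{1+2u}3,\qquad\frac{1-u}3 .
\]
By induction, adjacent triadic intervals of equal length have mass ratio at most $(1+2u)/(1-u)\le1+4u$. In particular $\nu$ is doubling. Coupling the ternary digits shows that the $1$-Wasserstein distance between $\nu$ and Lebesgue measure on $[0,1)$ is at most $u$.

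Fix $s\in(0,1]$ and $y\in\R$. Take the triadic interval containing $y$ whose length lies in $[\sqrt s,3\sqrt s)$, and rescale it to $[0,1)$ with mass one. This leaves $\Sigma_\nu(s,y)$ unchanged. Afterwards $s\in(1/9,1]$, $y\in[0,1)$, and the measure has become $\sum_iw_i\nu|_{[i,i+1)}$ with
\[
|w_i-1|\le(1+4u)^{|i|}-1\le4u\,2^{|i|}.
\]
So its integrals of $(z-y)^lp_s(z-y)$, for $l=0,1,2$, differ from $1,0,s$ by at most $Cu$. Consequently $|\Sigma_\nu(s,y)-1|\le C_1u$ for small $u$, with an absolute constant $C_1$.

Take $u=c_2k$, where $c_2$ is a small absolute constant with $C_1c_2\le1/2$. Let $\mu$ be the multiple of $\nu^{\otimes n}$ with $\int p\,d\mu=1$. Then $\Sigma_\mu$ is diagonal, with entries in $[1-k/2,1+k/2]$. The martingale in Lemma \ref{follmer} therefore has ratio at most $(1+k/2)^2/(1-k/2)^2\le K$, and its terminal law is equivalent to $\mu$. By the law of large numbers for the digits, $\mu$ is carried by a set of dimension $n\mathcal H/\log3$, where $\mathcal H$ is the entropy of the three proportions. Pinsker's inequality gives $\mathcal H\le\log3-8u^2/9$, and the result follows.
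\end{proof}

\subsection{Large ellipticity ratio}

In this subsection $C$ and $o(1)$ depend on $n$ but not on the process, and limits are taken as $K\to\infty$. With $\kappa_n$ as in \eqref{main2}, put
\[
\eps=K^{-1/2},\qquad\beta=\sqrt{2/\pi}\;\eps/\kappa_n .
\]
We work with martingales on $[0,1]$ satisfying $\eps^2I\le a_t\le I$. The aim is to show that $D_n(K)\sim\frac12\beta\log K$.

\begin{lemma}\label{V}
There is a radial $C^2$ function $V$ on $\R^n$, increasing in $|y|$, with $V(0)=0$, $|\nabla V|\le\kappa_n/\eps$, and
\begin{gather}
\min_{\eps^2I\le a\le I}\tr[aD^2V]+\langle y,\nabla V\rangle=1,\label{V1}\\
V(y)\le\beta^{-1}+C\log(2+|y|),\qquad
\lim_{K\to\infty}\beta V(y)=\sqrt{2/\pi}\int_0^{|y|}e^{-r^2/2}dr.\label{V2}
\end{gather}
Moreover, for each $\zeta>0$ there is a Lipschitz symmetric matrix field $\sigma$ with $\eps I\le\sigma\le I$ and $\tr[\sigma^2D^2V]+\langle y,\nabla V\rangle\le1+\zeta$.
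\end{lemma}

\begin{proof}
Let $\psi(r)=r\int_0^1w^{n-1}e^{-r^2(1-w^2)/2}dw$, the function maximized in \eqref{main2}. It is smooth, odd and positive for $r>0$. It satisfies $\psi'(0)>0$, $\psi(\infty)=0$ and
\[
\psi'+Q\psi=1,\qquad \psi''+Q\psi'=-Q'\psi,\qquad\text{where }Q(r)=\frac{n-1}r+r .
\]
At the first positive zero $r_n$ of $\psi'$ we have $\psi''\le0$, and so $Q'(r_n)\ge0$. Hence $Q'>0$ on $(r_n,\infty)$, and the second equation gives $\psi'<0$ there. Thus $\kappa_n=\psi(r_n)$.

Put $r_*=\eps r_n$ and $Q_\eps(r)=\eps^2(n-1)/r+r$. On $[0,r_*]$ let $g(r)=\eps^{-1}\psi(r/\eps)$. Then $g'\ge0$ and $\eps^2g'+Q_\eps g=1$ there. Continue $g$ to $[r_*,\infty)$ as the solution of $g'+Q_\eps g=1$. Both one-sided derivatives vanish at $r_*$, so $g$ is $C^1$. On $(r_*,\infty)$ we have $g>0$ and $Q_\eps'>0$, so $g'<0$ by the same argument as for $\psi$. In particular $0\le g\le\kappa_n/\eps$.

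Set $V(y)=\int_0^{|y|}g$. Its Hessian has radial eigenvalue $g'$ and tangential eigenvalues $g/r>0$. The signs of $g'$ and the two equations for $g$ give \eqref{V1}. For $r\ge r_*$, variation of constants yields
\[
0\le g(r)-\frac{\kappa_n}\eps\Big(\frac{r_*}r\Big)^{\eps^2(n-1)}e^{-(r^2-r_*^2)/2}
\le e^{-r^2/2}\int_0^re^{w^2/2}dw\le\frac C{1+r}.
\]
Since $r^2-r_*^2\ge(r-r_*)^2$ and $\int_0^{r_*}g\le r_n\kappa_n$, this gives the inequality in \eqref{V2}. The limit follows by bounded convergence.

Finally, take $\sigma(y)=\eps I+(1-\eps)\chi(|y|)yy^\top/|y|^2$. Here $\chi$ is a Lipschitz function that rises from $0$ to $1$ on an interval $[r_*,r_*+\delta]$, chosen so short that $|g'|\le\zeta$ on it.
\end{proof}

The function $V$ shows that a definite fraction of the mass is lost between two scales.

\begin{lemma}\label{loss}
Let $L=(\log K)^2$. There are numbers $q_K=(1+o(1))\beta L$ such that, for large $K$, the law $\mu$ of $X_1$ satisfies
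\[
\mu\big(U(z,\eps e^{-L}r)\big)\le(1-q_K)\,\mu\big(U(z,2Kr)\big),\qquad z\in\R^n,\ 0<r\le1 .
\]
\end{lemma}

\begin{proof}
Put $t_0=1-r^2$, $S_t=e^{-2L}r^2+1-t$ and $Y_t=(X_t-z)/\sqrt{S_t}$. By \eqref{V1}, the drift of $V(Y_t)$ is at least $1/(2S_t)$. Since $V\ge0$ and $\nabla V$ is bounded,
\[
E[V(Y_1)\mid\cF_{t_0}]\ge\tfrac12\log(S_{t_0}/S_1)\ge L .
\]
Let $A=\{|X_1-z|<\eps e^{-L}r\}$. On $A$ we have $V(Y_1)\le\kappa_n$. On $A^c$ we use \eqref{V2} in the form
\[
V(Y_1)\le\beta^{-1}+CL+C\log(2+|X_1-z|/r).
\]
On $\{|X_{t_0}-z|\le Kr\}$, the last term has conditional mean at most $C\log K$. On this event, therefore,
\[
P(A^c\mid\cF_{t_0})\ge q':=\frac{L-C\log K}{\beta^{-1}+CL}=(1+o(1))\beta L .
\]

Let $\tau$ be the first time in $[t_0,1]$ at which $|X_t-z|\le Kr$, with $\tau=\infty$ if there is none. On $\{t_0<\tau\le1\}$ we have $|X_\tau-z|=Kr$, so Chebyshev's inequality gives $P(A\mid\cF_\tau)\le n/(K-1)^2\le1-q'$. Since $A\subset\{\tau\le1\}$, we get $P(A)\le(1-q')P(\tau\le1)$. Chebyshev's inequality also gives $\mu(U(z,2Kr))\ge(1-nK^{-2})P(\tau\le1)$. The lemma follows because $K^{-2}=o(\beta L)$.
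\end{proof}

The next proof uses the method of local entropy averages; see \cite{HS}.

\begin{lemma}\label{lower}
We have $D_n(K)\ge(\frac12+o(1))\beta\log K$.
\end{lemma}

\begin{proof}
Let $\mu$ and $q=q_K<1/2$ be as in Lemma \ref{loss}, and let $b=\lceil\sqrt nK^3e^L\rceil$. Consider a translate of the $b$-adic grid of half-open cubes. Let $Q_j(x)$ be the cube of side $b^{-j}$ containing $x$. Call a child of a cube $Q$ of side $\ell\le1$ \emph{inner} if its centre is at distance at least $\ell/K$ from $\partial Q$, and \emph{outer} otherwise.

Lemma \ref{loss} with $r=\ell/(2K^2)$ shows that an inner child has mass at most $(1-q)\mu(Q)$. The proportion of outer children is at most $4n/K$. By Borel's normal number theorem and Fubini's theorem, we can choose the translate so that, for $\mu$-almost every $x$, the indices $j$ for which $Q_{j+1}(x)$ is outer have density at most $4n/K$.

On $(\R^n,\mu)$ define
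\[
\xi_j(x)=\log\frac{\mu(Q_j(x))}{\mu(Q_{j+1}(x))}+I_{\{Q_{j+1}(x)\text{ is outer}\}}\log\frac1q .
\]
Let $w_i$ be the relative masses of the inner children of $Q_j$. The conditional mean of $\xi_j$ given $Q_j$ is at least
\[
\sum_iw_i\log\frac1{w_i}+\Big(1-\sum_iw_i\Big)\log\frac1q .
\]
This function is concave on the polytope $\{0\le w_i\le1-q,\ \sum w_i\le1\}$. Up to permutation, the vertices are $0$, $(1-q,0,\dots)$ and $(1-q,q,0,\dots)$. At each of them the value is at least $q\log(1/q)$, so the same bound holds on the whole polytope.

The second moments of $\xi_j$ are bounded in $j$, since each cube has $b^n$ children. The strong law for martingale differences gives, for $\mu$-almost every $x$,
\[
\liminf_{J\to\infty}\frac{-\log\mu(Q_J(x))}{J\log b}\ge\frac{(q-4n/K)\log(1/q)}{\log b}.
\]
By Billingsley's lemma \cite[Section 1.4]{BP}, the right side is a lower bound for the dimension of every set of positive $\mu$-measure. Finally, $q-4n/K\sim\beta L$, $\log(1/q)\sim\frac12\log K$ and $\log b\sim L$.
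\end{proof}

For the opposite bound we steer the process towards a target, and choose a new target whenever it escapes.

\begin{lemma}\label{upper}
We have $D_n(K)\le(\frac12+o(1))\beta\log K$.
\end{lemma}

\begin{proof}
Fix $0<\zeta<1<R$ and take $\sigma$ from Lemma \ref{V}. Write $V(r)$ for the value of $V$ on $|y|=r$. Start with $X_0=0$ and the target $z=0$, and solve
\[
dX_t=\sigma\big((X_t-z)/\sqrt{1-t}\big)dW_t .
\]
In the time variable $\tau=-\frac12\log(1-t)$, the process $Y=e^\tau(X-z)$ has generator $\tr[\sigma^2D^2]+\langle y,\nabla\rangle$. At each time $\tau_i$ at which $|Y|$ reaches $R$, replace $z$ by
\[
z+\zeta n^{-1/2}e^{-\lceil\tau_i\rceil}v_i,
\]
where $v_i\in\Z^n$ is the coordinatewise integer part of $\zeta^{-1}n^{1/2}e^{\lceil\tau_i\rceil}(X-z)$. Then continue with the new target. Just after the change we have $|Y|\le\zeta$. The vectors $v_i$ lie in a fixed finite set, whose cardinality $N_0$ depends only on $n,R,\zeta$.

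Let $N(\tau)$ be the number of changes up to time $\tau$. Each change decreases $V(Y)$ by at least $V(R)-V(\zeta)$. It\^o's formula gives
\[
N(\tau)\big(V(R)-V(\zeta)\big)\le(1+\zeta)\tau+M_\tau,
\]
where $M$ is a continuous martingale whose quadratic variation grows at most linearly. Hence the times $\tau_i$ do not accumulate, and $X$ extends to a martingale of ratio $K$ on $[0,1]$. Since $M_\tau/\tau\to0$, almost surely $N(J)\le\beta'J$ for all large integers $J$, where
\[
\beta'=\frac{1+2\zeta}{V(R)-V(\zeta)} .
\]

The target at time $\tau=J$ is determined by the vectors $v_i$ and by the nondecreasing sequence $\lceil\tau_i\rceil\in\{1,\dots,J\}$, for $i\le N(J)$. If $N(J)\le m:=\lceil\beta'J\rceil$, it therefore belongs to a deterministic set $\mathcal Z_J$ with
\[
\#\mathcal Z_J\le\binom{J+m}mN_0^m\le\big(eN_0(1+J/m)\big)^m .
\]
By Chebyshev's inequality, the displacement of $X$ from time $\tau=J$ to the end exceeds $Je^{-J}$ with probability at most $n/J^2$. By the Borel--Cantelli lemma, $X_1$ belongs almost surely to
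\[
\bigcup_{J_0}\bigcap_{J\ge J_0}\{x:\operatorname{dist}(x,\mathcal Z_J)\le(R+J)e^{-J}\}.
\]
This set has dimension at most $\beta'\log(eN_0(1+1/\beta'))$. By \eqref{V2},
\[
\limsup_{K\to\infty}\frac{D_n(K)}{\frac12\beta\log K}\le\lim_{K\to\infty}\frac{\beta'}\beta
=\frac{1+2\zeta}{\sqrt{2/\pi}\int_\zeta^Re^{-r^2/2}dr}.
\]
Let $\zeta\downarrow0$ and $R\uparrow\infty$.
\end{proof}

Lemmas \ref{lower} and \ref{upper} together give the following theorem.

\begin{theorem}\label{largeK}
For every $n\ge1$,
\[
\lim_{K\to\infty}\frac{\sqrt K}{\log K}\,D_n(K)=\frac1{\kappa_n\sqrt{2\pi}} .
\]
\end{theorem}

\begin{remark}\label{smallball}{\upshape
The small-ball exponent is defined by $\sup P(|X_1|\le r)=r^{\alpha_n(K)+o(1)}$ as $r\downarrow0$. It is twice the exponent $\alpha(n,1/K)$ of \cite{AZ}. By \cite[(1.10)]{AZ}, $\alpha_n(K)\le1+(n-1)/K$. So for $n\ge2$ and $K$ near $1$, small balls give a loss of dimension of order $k$, whereas the true loss is of order $k^2$.

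For large $K$ we have $\alpha_n(K)\le(n+1)K^{-1/2}$, and hence $D_n(K)/\alpha_n(K)\to\infty$. To see this, let $\phi(y)=\int_{|y|}^\infty f$, where
\[
f(r)=r/\eps\quad(r\le\eps),\qquad f(r)=(\eps/r)^{\eps^2(n-1)}e^{-(r^2-\eps^2)/2}\quad(r\ge\eps).
\]
The quantity $\max_{\eps^2I\le a\le I}\tr[aD^2\phi]+\langle y,\nabla\phi\rangle$ vanishes for $|y|>\eps$. For $|y|<\eps$ it is at least $-(n+1)\eps$, and there $\phi\ge1$ if $K$ is large. Thus $s^{-(n+1)\eps/2}\phi(x/\sqrt s)$ is a $C^{1,1}$ subsolution of the corresponding $G$-heat equation, with Gaussian decay. The comparison principle gives the claim.

This computation also shows that the lower bound of order $K^{-1/4-\delta}$ stated in \cite[(1.11)]{AZ}, which would conflict with Theorem \ref{largeK}, cannot hold as printed.}
\end{remark}

\section{Quasi-continuous random variables}

Both characterizations rest on a doubling estimate. For Markov coefficients such estimates are due to Safonov and Yuan \cite{SY}. We give a direct proof that covers adapted coefficients.

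\begin{lemma}\label{doubling}
\begin{description}
\item[(i)] For each admissible $X$ there are $M$ and $C$ such that, under each $P\in\cP$, the law of $X_T$ is at most $C\mu$ for some $\mu\in\cD_M$.
\item[(ii)] For each $R_0>0$ there are $R$ and $C$ such that, for all $P\in\cP$, $|z|\le R_0$ and $0<r\le\min(1,\sqrt{T/2})$,
\[
P(|B_T-z|<10Rr)\le C\,P\big(|B_{T-2r^2}-z|\le Rr,\ |B_T-z|<2Rr\big).
\]
\end{description}
\end{lemma}

\begin{proof}
We use the notation of \eqref{ell}. For $0<r\le1$, put $S_t=r^2+T-t$ and $Y_t=(X_t-z)/\sqrt{S_t}$. The drift of $S_t^{-N/2}\phi(Y_t)$ is $\frac12S_t^{-N/2-1}\mathcal A\phi(Y_t)$, where
\[
\mathcal A\phi=\tr[a_tD^2\phi]+\langle y+2\sqrt{S_t}\,\bar b_t,\nabla\phi\rangle+N\phi .
\]
For $\phi=e^{-\kappa|y|^2/2}$ we have
\[
\mathcal A\phi/\phi=\kappa^2\langle a_ty,y\rangle-\kappa|y|^2-\kappa\tr a_t-2\kappa\sqrt{S_t}\langle\bar b_t,y\rangle+N .
\]
Let $\phi_1$ and $\phi_2$ correspond to $\kappa=2/\lambda_0$ and $\kappa=1/(2K\lambda_0)$. Fix $N$ so large that $\mathcal A\phi_1\ge\phi_1$. The function $\mathcal A\phi_2$ is bounded, and it is negative outside a fixed ball. So for every large $A$,
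\begin{equation}\label{sub}
S_t^{-N/2}(A\phi_1-\phi_2)(Y_t)\quad\text{is a submartingale.}
\end{equation}
Once $A$ is fixed, we have for every large $R$
\begin{equation}\label{tail}
A\phi_1-\phi_2\le AI_{U(0,R/2)}-\tfrac12\phi_2 .
\end{equation}

(i) Take $A$ so large that $\sum_{j\in\Z^n}(A\phi_1-\phi_2)((x-j)/\sqrt S)\ge0$ for all $x\in\R^n$ and $S\in[T,T+1]$. Let $\tilde\mu(E)=\sum_{j\in\Z^n}P(X_T\in E+j)$. Sum \eqref{sub} over the centres $z+j$ and use \eqref{tail} at time $T$. This gives
\[
\int\phi_2\big((x-z)/r\big)\,\tilde\mu(dx)\le2A\,\tilde\mu(U(z,Rr/2)),
\]
which implies the doubling inequality for all radii at most $R/2$. Take $R\ge4\sqrt n$. For larger radii, the mass of a ball is comparable to its volume, because each half-open unit cube has mass one. So $\tilde\mu$ is $M$-doubling, with $M$ independent of $P$. It dominates the law of $X_T$, and $\int p\,d\tilde\mu\le C$. Normalizing it proves (i).

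(ii) Now $X=B$, so $\bar b=0$. The formula for $\mathcal A\phi/\phi$ with $N=0$ shows that $\phi_2(Y_t)$ is a supermartingale. Take $A$ so large that the initial value in \eqref{sub} is nonnegative for $|z|\le R_0$. At $t=T-2r^2$ we have $S_t=3r^2$, and we obtain
\[
C^{-1}P(|B_T-z|<10Rr)\le E_P[\phi_2(Y_T)]\le E_P[\phi_2(Y_t)]\le2A\,P(|B_t-z|\le Rr).
\]
For large $R$, Chebyshev's inequality gives $P(|B_T-B_t|<Rr\mid\cF_t)\ge1/2$. This proves (ii).
\end{proof}

\subsection{Characterization for a given $G$-Brownian motion}

For a bounded Borel function $f$ on $\R^d$, write $\cG_sf(x)=\hE[f(x+B_s)]$.

\begin{lemma}\label{semigroup}
Let $f\ge0$ be bounded and Borel.
\begin{description}
\item[(i)] The function $\cG_sf(x)$ is continuous on $(0,T]\times\R^d$. Its local modulus of continuity depends on $f$ only through a bound for $\sup f$.
\item[(ii)] If $|x-y|\le R\sqrt s$ and $2s\le T$, then $\cG_sf(x)\le C_R\,\cG_{2s}f(y)$, where $C_R$ depends only on $R$ and $G$.
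\item[(iii)] The process $(\cG_{T-t}f(B_t))_{0\le t\le T}$ is a supermartingale under each $P\in\cP$.
\end{description}
\end{lemma}

\begin{proof}
If $f$ is Lipschitz, then $u=\cG_sf$ is a classical solution of $\partial_su=G(D^2u)$ for $s>0$ \cite{Pe}. It thus solves a linear uniformly parabolic equation with measurable coefficients. So (i) and (ii) are the H\"older estimate and the Harnack inequality of Krylov and Safonov \cite{KS}, and (iii) follows from It\^o's formula.

An upper semicontinuous $f$ is a decreasing limit of Lipschitz functions $f_j$, and $\cG_sf_j\downarrow\cG_sf$ by Dini's theorem. So the assertions hold for such $f$.

For Borel $f$, inner regularity gives $\cG_sf=\sup_g\cG_sg$, where $g$ runs over the upward directed family of upper semicontinuous functions with $0\le g\le f$. This proves (i) and (ii). Fix $P$. By equicontinuity, the family contains an increasing sequence $g_j$ with $\cG_sg_j\uparrow\cG_sf$ on $(0,T]\times\R^d$. Enlarging the $g_j$, we may also assume that $g_j(B_T)\uparrow f(B_T)$ $P$-almost surely. Monotone convergence gives (iii).
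\end{proof}

\begin{theorem}\label{fine}
Let $\varphi$ be a bounded Borel function on $\R^d$, and let
\[
\mathcal N=\Big\{x:\ \limsup_{s\downarrow0}\hE[|\varphi(x+B_s)-\varphi(x)|]>0\Big\}.
\]
Then $\varphi(B_T)\in L^1_G(\Omega)$ if and only if $c(\{B_T\in\mathcal N\})=0$.
\end{theorem}

\begin{proof}
We may assume that $0\le\varphi\le1$. The function $(s,x,m)\mapsto\cG_s|\varphi-m|(x)$ is continuous for $s>0$, so $\mathcal N$ is Borel.

Suppose that $\varphi(B_T)\in L^1_G(\Omega)$. Let $f\in C_b(\R^d)$ and $u=|\varphi-f|$. Fix $P\in\cP$ and $R_0,\delta>0$, and put
\[
E=\{x:|x|\le R_0,\ \limsup_{s\downarrow0}\cG_su(x)>\delta\}.
\]
Take $R$ from Lemma \ref{doubling}(ii). Vitali's covering lemma gives points $x_i\in E$ and small radii $r_i$ with $\cG_{r_i^2}u(x_i)>\delta$, such that the balls $U(x_i,2Rr_i)$ are disjoint and the balls $U(x_i,10Rr_i)$ cover $E$. The events
\[
A_i=\{|B_{T-2r_i^2}-x_i|\le Rr_i,\ |B_T-x_i|<2Rr_i\}
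\]
are disjoint. On each of them, $\sup_{t<T}\cG_{T-t}u(B_t)\ge\delta/C_R$ by Lemma \ref{semigroup}(ii). The maximal inequality for nonnegative supermartingales yields
\[
P(B_T\in E)\le C\sum_iP(A_i)\le C\delta^{-1}\hE[u(B_T)].
\]
The same bound holds for $P(u(B_T)>\delta)$. If $|x|\le R_0$, $x\notin E$ and $u(x)\le\delta$, then the upper limit in the definition of $\mathcal N$ is at most $2\delta$. By Lemma \ref{minimax}, $\hE[u(B_T)]$ can be made arbitrarily small. Letting $\delta\downarrow0$ and $R_0\uparrow\infty$ afterwards, we get $P(B_T\in\mathcal N)=0$.

Conversely, suppose that $c(\{B_T\in\mathcal N\})=0$. For $j\ge1$ let $s_j=2^{-j}T$ and
\[
Z_j=\inf_{m\in[0,1]}\cG_{s_j}|\varphi-m|(B_{T-s_j}).
\]
The infimum may be restricted to rational $m$. By Lemma \ref{semigroup}, $Z_j\in C_b(\Omega)$ and $(Z_j)$ is a supermartingale under each $P$. The event $\{|B_T-B_{T-s_j}|\le R\sqrt{s_j}\}$ has probability at least $1-C/R^2$, and on it
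\[
Z_j\le C_R\,\big(\cG_{2s_j}|\varphi-\varphi(x)|(x)\big)\big|_{x=B_T}.
\]
The right side tends to zero $P$-almost surely. Hence $E_P[Z_j]\downarrow0$ for each $P$, and Dini's theorem gives $\hE[Z_j]\to0$.

Put $\xi_j=\cG_{s_j}\varphi(B_{T-s_j})\in C_b(\Omega)$. For every rational $m\in[0,1]$, both $|\xi_j-m|$ and $E_P[|\varphi(B_T)-m|\mid\cF_{T-s_j}]$ are at most $\cG_{s_j}|\varphi-m|(B_{T-s_j})$. Therefore $\hE[|\varphi(B_T)-\xi_j|]\le2\hE[Z_j]\to0$, and $\varphi(B_T)\in L^1_G(\Omega)$.
\end{proof}

\subsection{Characterization for $G$-It\^o processes}

We first prove a converse of Lemma \ref{doubling}(i).

\begin{lemma}\label{universal}
Suppose that $G$ is not linear. For each $M$ there are an admissible process $X$ and a constant $C$ with the following property. For every $\mu\in\cD_M$, the law of $X_T$ under some $P\in\cP$ is at least $C^{-1}p\mu$.
\end{lemma}

\begin{proof}
By scaling, assume that $T=2$. The space $\cD_M$ is compact and metrizable. Being convex, it is also connected and locally connected. The Hahn--Mazurkiewicz theorem gives a continuous surjection $u\mapsto\mu^u$ from $[0,1]$ onto $\cD_M$.

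Choose $\gamma_0\ne\gamma_1$ in $\Gamma$. Let $P_u\in\cP$ be the Gaussian law with covariance rate $(1-u)\gamma_0+u\gamma_1$ on $[0,1]$ and $\gamma_0$ on $[1,2]$. Take an entry of $\langle B\rangle_1$ in which $\gamma_0$ and $\gamma_1$ differ. A truncated affine function of it gives an $\cF_1$-measurable $\theta\in L^1_G(\Omega)$, with values in $[0,1]$, such that $\theta=u$ $P_u$-almost surely.

Choose an $n\times d$ matrix $Q$ with $Q\gamma_0Q^\top=I$. Let $Y$ solve \eqref{Y} with $\mu=\mu^\theta$ and $W_t=Q(B_{1+t}-B_1)$. In \eqref{ito} take $x=0$ and $h^{ij}=0$. For $0\le t<1$ put $b_t=0$, $\sigma_t=Q$ and
\[
b_{1+t}=m_{\mu^\theta}(1,0)-\frac{QB_1}{1\vee|QB_1|},\qquad
\sigma_{1+t}=\Sigma_{\mu^\theta}(1-t,Y_t)\,Q .
\]
By Lemma \ref{follmer}, these coefficients are bounded and $\sigma\sigma^\top$ is uniformly positive definite. Away from the times $1$ and $2$, they are continuous adapted functions of $(t,\theta,\omega)$. Cut them off continuously near these two times, and approximate $\theta$ in $L^1_G(\Omega)$ by continuous $\cF_1$-measurable functions with values in $[0,1]$. Tightness of $\cP$ and uniform continuity on compact sets then show that the coefficients belong to $M^2_G(0,2)$. So $X$ is admissible.

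Under $P_u$, the process $W$ is a standard Brownian motion independent of $B_1$. On $\{|QB_1|\le1\}$, the variable $X_2$ equals the function of $W$ that has law $p\mu^u$ by Lemma \ref{follmer}(ii). The probability of this event is bounded below uniformly in $u$, which completes the proof.
\end{proof}

The next lemma inserts many doubling measures into a single one.

\begin{lemma}\label{glue}
Let $\nu,\mu_1,\mu_2,\dots$ be $M$-doubling, and let $U_i=U(x_i,r_i)$ be balls such that the $2U_i$ are disjoint. Put $N=\log_2M$ and
\[
\nu_i=\frac{\nu(U_i)}{\mu_i(U_i)}\,\chi_i\mu_i,\qquad\chi_i(x)=\big((2-|x-x_i|/r_i)^+\big)^N .
\]
Then $\nu_i(\R^n)\le M^2\nu(U_i)$, and $\nu'=\nu+\sum_i\nu_i$ is $M'$-doubling with $M'=M'(n,M)\ge M$.
\end{lemma}

\begin{proof}
The first claim holds because $\chi_i\le MI_{2U_i}$. Fix $U=U(z,r)$, and consider the indices for which $2U_i$ meets $2U$. Those with $r_i\le r$ satisfy $U_i\subset5U$, so their total contribution to $\nu'(2U)$ is at most $C\nu(U)$.

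If $r_i>r$, then $2U_i\cap4U$ contains a ball of radius $r$, so there are at most $4^n$ such indices. Fix one of them. If $2r_i-|z-x_i|\ge4r$, then $\chi_i$ varies by a factor at most $3^N$ on $2U$, and so $\nu_i(2U)\le C\nu_i(U)$. Otherwise $\chi_i\le(6r/r_i)^N$ on $2U$. Since $U_i\subset U(z,5r_i)$, \eqref{growth} then gives
\[
\nu_i(2U)\le M(6r/r_i)^N\nu(U_i)\le C\nu(U).
\]
Adding these estimates shows that $\nu'$ is locally finite and that $\nu'(2U)\le C\nu'(U)$.
\end{proof}

We write
\[
\av_\mu(f;U)=\frac1{\mu(U)}\int_Uf\,d\mu,\qquad\|f\|_M=\sup_{\mu\in\cD_M}\int|f|\,p\,d\mu .
\]

\begin{definition}
A point $x$ is a universal Lebesgue point of $\varphi$ if, for every doubling measure $\mu$, we have $\av_\mu(|\varphi-\varphi(x)|;U(x,r))\to0$ as $r\downarrow0$.
\end{definition}

\begin{theorem}\label{char}
Suppose that $G$ is not linear and $n\le d$. For a bounded Borel function $\varphi$ on $\R^n$, the following are equivalent.
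\begin{description}
\item[(i)] $\varphi(X_T)\in L^1_G(\Omega)$ for every admissible process $X$.
\item[(ii)] $\inf_{f\in C_b(\R^n)}\|\varphi-f\|_M=0$ for every $M$.
\item[(iii)] The points that are not universal Lebesgue points of $\varphi$ form a thin set.
\end{description}
\end{theorem}

\begin{proof}
We may assume that $0\le\varphi\le1$, and it suffices to consider $0\le f\le1$. Lemmas \ref{minimax} and \ref{universal} show that (i) implies (ii). For an admissible $X$, Lemma \ref{doubling}(i) gives an $M$ such that
\[
\hE[|\varphi-f|(X_T)]\le C_R\|\varphi-f\|_M+c(\{|X_T|>R\})\qquad\text{for every }R.
\]
The last term tends to zero as $R\to\infty$, so (ii) implies (i).

\emph{(ii) implies (iii).} Fix $\nu\in\cD_M$ and $R,\delta>0$. Let $f$ be continuous and $u=|\varphi-f|$. Let $E$ be the set of $x\in U(0,R)$ such that $\av_\mu(u;U(x,r))>\delta$ for some $r\le1$ and some $\mu\in\cD_M$. By Vitali's lemma we can select such balls $U_i$, with measures $\mu_i$, so that the $2U_i$ are disjoint and the $10U_i$ cover $E$.

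Let $\nu'$ be given by Lemma \ref{glue}. Then $\int p\,d\nu'\le C$, and $\chi_i\ge1$ on $U_i$. Hence the outer measure of $E$ satisfies
\[
\nu^*(E)\le C\sum_i\nu(U_i)\le\frac C\delta\int_{U(0,R+1)}u\,d\nu'\le\frac C\delta\|u\|_{M'},
\]
where $C$ depends only on $n,M,R$. The same bound holds for $\nu(\{u>\delta\}\cap U(0,R))$. At every point of $U(0,R)$ outside these two sets,
\begin{equation}\label{osc}
\limsup_{r\downarrow0}\ \sup_{\mu\in\cD_M}\av_\mu\big(|\varphi-\varphi(x)|;U(x,r)\big)
\end{equation}
is at most $2\delta$. By (ii), $\|u\|_{M'}$ can be made arbitrarily small. So \eqref{osc} vanishes $\nu$-almost everywhere. This holds for every large integer $M$, which proves (iii).

\emph{(iii) implies (ii).} We first show that \eqref{osc} vanishes at every universal Lebesgue point $x$. Suppose it does not, and put $u=|\varphi-\varphi(x)|$. Then there are $\delta>0$, $r_i\downarrow0$ and $\mu_i\in\cD_M$ with $\av_{\mu_i}(u;U(x,r_i))>2\delta$. By \eqref{growth}, there is $\eta\in(0,1)$ such that $\mu_i(U(x,\eta r_i))\le\delta\mu_i(U(x,r_i))$ for all $i$.

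Cover the annulus $\eta r_i\le|y-x|<r_i$ by a bounded number of balls of radius $\eta r_i/4$ centred in it. One of them, $U_i$, satisfies $\av_{\mu_i}(u;U_i)\ge C^{-1}$, with $C$ independent of $i$. Pass to a subsequence with $r_{i+1}\le\eta r_i/4$. The balls $2U_i$ then lie in the disjoint annuli $\eta r_i/2<|y-x|<2r_i$. Apply Lemma \ref{glue} with $\nu$ equal to Lebesgue measure. The resulting doubling measure satisfies
\[
\nu'(U(x,2r_i))\le Cr_i^n,\qquad\int_{U(x,2r_i)}u\,d\nu'\ge C^{-1}r_i^n .
\]
This contradicts the choice of $x$.

Now fix $M,R,\delta$, and let $F$ be the closed ball of radius $R$ about $0$. Each universal Lebesgue point $x\in F$ is the centre of a ball $U$ of radius at most one such that $\av_\mu(|\varphi-\varphi(x)|;4U)\le\delta$ for all $\mu\in\cD_M$. Countably many of these balls, $U_j$ with centres $x_j$, cover all such points. The compact sets $F_J=F\setminus\bigcup_{j\le J}U_j$ decrease to a thin set. The maps $\mu\mapsto\mu(F_J)$ are upper semicontinuous on $\cD_M$. By Dini's theorem, there is $J$ with $\mu(F_J)\le\delta$ for all $\mu\in\cD_M$.

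From $U_1,\dots,U_J$ select disjoint balls $U_i$, $i\in I$, whose triples cover $F\setminus F_J$. Choose continuous functions $\psi_i\ge0$ vanishing outside $4U_i$, such that $\sum_{i\in I}\psi_i\le1$ with equality on $\bigcup_{i\in I}3U_i$. Put $f=\sum_{i\in I}\varphi(x_i)\psi_i$. For every $\mu\in\cD_M$,
\[
\int_F|\varphi-f|\,d\mu\le\delta+\delta\sum_{i\in I}\mu(4U_i)\le\delta\big(1+M^2\mu(U(0,R+1))\big).
\]
By \eqref{growth}, $\mu(U(0,R+1))$ is bounded on $\cD_M$, and $\int_{F^c}p\,d\mu\to0$ uniformly on $\cD_M$ as $R\to\infty$. Letting first $\delta\downarrow0$ and then $R\uparrow\infty$ proves (ii).
\end{proof}

\begin{remark}{\upshape
Condition (iii) involves neither $G$ nor $T$. The assumption that $G$ is not linear cannot be dropped. For linear $G$, the space $L^1_G(\Omega)$ is an ordinary $L^1$ space, so (i) always holds.}
\end{remark}

\subsection{Some applications}

We now show that $D_n(K)$ is also the exact dimension threshold for quasi-continuity. The passage from polar discontinuities to quasi-continuity in part (i) extends \cite[Theorem 3.16]{HWZ} from indicators to functions.

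\begin{theorem}\label{threshold}
\begin{description}
\item[(i)] Let $X$ be admissible of ratio $K$, and let $\varphi$ be bounded and Borel. If the set of discontinuities of $\varphi$ is thin, or has dimension less than $D_n(K)$, then $\varphi(X_T)\in L^1_G(\Omega)$. In particular, $I_A(X_T)\in L^1_G(\Omega)$ for every Borel set $A$ with $\dim\partial A<4nK/(K+1)^2$.
\item[(ii)] Let $K>1$, $G=G_K$ and $\delta>D_n(K)$. There is a compact set $A$ with $\dim\partial A<\delta$ such that $I_A(B_T)\notin L^1_G(\Omega)$.
\end{description}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{doubling}(i), or by the definition of $D_n(K)$, the variable $X_T$ avoids the discontinuities of $\varphi$ outside a polar set. Choose bounded continuous functions $f_j$ decreasing to the upper semicontinuous envelope of $\varphi$, and $g_j$ increasing to its lower semicontinuous envelope. Then $E_P[(f_j-g_j)(X_T)]\downarrow0$ for each $P$. Dini's theorem gives $\hE[|f_j-\varphi|(X_T)]\to0$. The last assertion follows from Theorem \ref{allK} and from $D_n(1)=n$.

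(ii) Since $D_n(K)<n$, inner regularity gives $P\in\cP$ and a compact set $A$ with $\dim A<\min(\delta,n)$ and $P(B_T\in A)>0$. The set $A$ is Lebesgue null, and $\partial A=A$. Let $P_j\in\cP$ agree with $P$ up to time $T-2^{-j}T$ and continue with independent Brownian increments. Then $P_j\to P$ weakly, while $P_j(B_T\in A)=0$. So the expectation of $I_A(B_T)$ is not continuous on $\cP$.
\end{proof}

Lemmas \ref{doubling}(i) and \ref{universal} also give the following consequence.

\begin{corollary}\label{thin}
Suppose that $G$ is not linear. A Borel set $A$ satisfies $c(\{X_T\in A\})=0$ for every admissible $X$ if and only if it is thin.
\end{corollary}

\begin{example}{\upshape
A set $E$ is upper porous if, for each $x\in E$, there are $\eta>0$ and arbitrarily small $r$ such that $U(x,r)\setminus E$ contains a ball of radius $\eta r$. Such sets are thin, by the density theorem. Hence $I_A(X_T)\in L^1_G(\Omega)$ for every admissible $X$ whenever $\partial A$ is a countable union of upper porous sets. This includes convex bodies, Lipschitz domains and the von Koch snowflake domain.

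If only the individual coordinates of $X$ are non-degenerate, as in assumption (H4) of \cite{HWZ}, one can apply the case $n=1$ to each coordinate. This gives the same conclusion for products of Borel subsets of $\R$ with thin boundaries, and in particular for boxes.}
\end{example}

\begin{example}{\upshape
For $n\ge2$, a doubling measure can charge a rectifiable curve \cite{GKS}. In the plane it can charge the graph of a continuous function on $[0,1]$ \cite{OR}. Let $A$ be one of these compact sets. It is Lebesgue null, so no point of $A$ is a universal Lebesgue point of $I_A$. By Theorem \ref{char}, for every $G$ that is not linear, with $d\ge n$, there is an admissible $X$ such that $I_A(X_T)\notin L^1_G(\Omega)$. In particular $c(\{X_T\in A\})>0$. Thus the polarity of smooth level sets in \cite[Theorem 3.14]{HWZ} extends, for admissible processes, to Lipschitz graphs, but not to all continuous graphs or to all rectifiable curves.}
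\end{example}

\end{document}
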